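# Why Do the Design-Based Formulas for Clustered Standard Errors Hold? A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadie, Athey, Imbens and Wooldridge (2023) obtain the limit distribution of the least squares estimator of an average treatment effect when sampling and assignment may both be clustered. This article gives a short proof of their theorem under a single, weaker condition. The proof uses a count of sampled tuples, one conditional expectation, and Lyapunov's central limit theorem. The same ingredients yield their theorem for the fixed effect estimator and their limits for the robust and cluster variance estimators. No arm-by-arm covariance calculations, exact binomial moments, or bias corrections are needed.

## 1. Introduction

Suppose you survey some of the households in some of a country's villages, and the chance of receiving a subsidy varies from village to village. How far is the difference in mean outcomes between recipients and non-recipients likely to be from the subsidy's average effect in the country? Abadie, Athey, Imbens and Wooldridge (2023, henceforth AAIW) answer with a central limit theorem. Their variance formula shows that robust standard errors (White, 1980) can be too small and cluster standard errors (Liang and Zeger, 1986) much too large. The derivation, however, takes a long appendix of moment calculations.

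The closest later results extend the setting and rely on more general limit theorems. Yap (2023a) treats the difference in means under multi-way clustering, using the theorem of Yap (2023b). Xu and Yap (2024) treat M-estimators, using that theorem and the one of Hansen and Lee (2019). In the present design, the conditions of both articles keep the sampling probabilities away from zero. They therefore exclude cases that AAIW cover, including that of a vanishing fraction of sampled clusters.

This article simplifies the proof of the full theorem in three ways. First, a single count of the tuples of sampled units that share a cluster controls every error term in the least squares argument. Second, conditioning on a cluster's assignment probability gives one variance identity, from which the formulas for both estimators follow by substitution. Third, centering both the treatment and the outcome puts the fixed effect estimator in the same form as the least squares estimator. Table 1 lists the steps that these changes remove.

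**Table 1: Steps in AAIW's appendix and their replacements**

| AAIW | This article |
|---|---|
| Variances and covariance of the two arms, and a new expansion for the cluster variance | Substitution in (A.3) and (A.4) |
| Separate moment bounds for Lyapunov's condition, each arm, the denominators, and the sandwich matrices | The count (A.1) |
| A second central limit argument for unclustered designs | Treating each unit as a cluster |
| For fixed effects, a bias term and the variances and covariances of four components | The remainder bound (A.9) |

Several ingredients are borrowed. Applying Lyapunov's theorem to cluster totals is AAIW's strategy. They also use the least squares score below, bound some totals by cluster sample sizes, and center the treatment at its assignment probability. As I recall, their 2017 working paper splits the score as in (7) for a treatment probability of one half. Xu and Yap (2024) express the variance for a general score through pairwise moments, and (A.3) and (A.4) are conditional forms of that expression. Centering twice so that the remainder is a product of two errors is the idea of Robinson (1988). What is offered here is the shorter argument obtained by combining these ideas.

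## 2. The Framework

### 2.1. Populations

The setting is that of AAIW. Everything depends on an index $k$, which I suppress, and limits are taken as $k\to\infty$. A population of $n$ units is divided into $M$ clusters of sizes $n_m\ge1$. I write $i\in m$ if unit $i$ is in cluster $m$, and $z_{m+}=\sum_{i\in m}z_i$ for any unit-level quantity $z_i$. In a formula about unit $i$, the index $m$ refers to its cluster.

The potential outcomes $y_i(0)$ and $y_i(1)$ are nonrandom and bounded uniformly in $k$ and $i$. The population means of $y_i(0)$ and $y_i(1)-y_i(0)$ are $\alpha$ and $\tau$. Their means in cluster $m$ are $\alpha_m$ and $\tau_m$.

### 2.2. Sampling

The sampling indicator of unit $i$ is $R_i=Q_mS_i$. The $Q_m$ and $S_i$ are independent Bernoulli variables with means $q\in(0,1]$ and $p\in(0,1]$, respectively. Let $N_m=R_{m+}$ and $N=\sum_mN_m$, and put

$$
\nu=E[N]=npq,\qquad \lambda=1+p\max_m n_m .
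$$

### 2.3. Assignment

The clusters receive independent copies $A_m$ of a random variable $A\in[0,1]$. Its mean $\mu$ stays away from zero and one, and its variance is $\sigma^2\le\mu(1-\mu)$. Given these draws, the treatments $W_i$ are independent Bernoulli variables with means $A_m$. Assignment is independent of sampling, and the realized outcome is $Y_i=y_i(W_i)$.

The estimators below may be given any value when a denominator is zero. The proofs show that the probability of this event tends to zero.

## 3. The Least Squares Estimator

Let $\widehat\tau$ be the sample mean outcome of the treated minus that of the controls. Define $u_i(w)=y_i(w)-\alpha-\tau w$ and

$$
d_i=u_i(1)-u_i(0),\qquad h_i=\frac{u_i(1)}{\mu}+\frac{u_i(0)}{1-\mu},\qquad
v^{\rm robust}=\frac1n\sum_i\left(\frac{u_i(1)^2}{\mu}+\frac{u_i(0)^2}{1-\mu}\right).
$$

In this notation, AAIW's five-term variance is

$$
v=v^{\rm robust}-\frac pn\sum_i\big(d_i^2+\sigma^2h_i^2\big)
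+\frac pn\sum_m\big((1-q)d_{m+}^2+\sigma^2h_{m+}^2\big).\tag{1}
$$

### 3.1. Large $k$ Distribution

AAIW prove their theorem under either of two sets of conditions.

**(L1)** $Mq\to\infty$, $\liminf p\min_mn_m>0$, and $\max_mn_m/\min_mn_m$ is bounded. In addition, either $1-q$ and $n^{-1}\sum_m d_{m+}^2/n_m$ both have positive limits inferior, or $\sigma^2$ and $n^{-1}\sum_m h_{m+}^2/n_m$ both do.

**(L2)** $q=1$, $\sigma^2=0$, $np\to\infty$, and $\liminf n^{-1}\sum_ih_i^2>0$.

The proof here needs only that $v>0$ for large $k$ and

$$
\frac{\lambda^3}{\nu v^2}\longrightarrow0.\tag{2}
$$

The main result is the following. *If (2) holds, then*

$$
\sqrt N(\widehat\tau-\tau)/v^{1/2}\stackrel d\longrightarrow N(0,1).\tag{3}
$$

*Condition (L1) implies (2). Condition (L2) implies (2) once each unit is treated as its own cluster, which changes neither the design nor $v$. Thus (3) holds in both of AAIW's cases.*

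### 3.2. The Conventional Variance Estimators

Let $\overline W$ be the treated share of the sample, and let $\widehat U_i$ be the residual from the sample regression of $Y_i$ on a constant and $W_i$. With $\widehat X_i=(W_i-\overline W)\widehat U_i/(\overline W(1-\overline W))$, the two usual estimators are

$$
\widehat V^{\rm robust}=\frac1N\sum_iR_i\widehat X_i^2,\qquad
\widehat V^{\rm cluster}=\frac1N\sum_m\Big(\sum_{i\in m}R_i\widehat X_i\Big)^2 .
$$

Put

$$
v^{\rm cluster}=v+\frac{pq}{n}\sum_md_{m+}^2.\tag{4}
$$

*If (2) holds, then*

$$
\widehat V^{\rm robust}=v^{\rm robust}+o_p(v),\tag{5}
$$

$$
\widehat V^{\rm cluster}=v^{\rm cluster}+o_p(v).\tag{6}
$$

This covers (L1), under which AAIW derive these limits. The robust estimator does not depend on the partition, so (5) also holds under (L2). Statement (6) cannot follow from (L2) alone, which permits a single cluster and hence $\widehat V^{\rm cluster}=0$.

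### 3.3. Discussion

The form of (1) has a simple source. Let $U_i=u_i(W_i)$. Every function of a binary variable is affine, and checking $W_i=0$ and $W_i=1$ gives

$$
\frac{(W_i-\mu)U_i}{\mu(1-\mu)}
=\frac{W_iU_i}{\mu}-\frac{(1-W_i)U_i}{1-\mu}
=d_i+h_i(W_i-\mu).\tag{7}
$$

To first order, the estimation error is the sample average of (7). Given $A_m$, the mean of (7) is $d_i+h_i(A_m-\mu)$. Selecting whole clusters acts on the first part and produces $(1-q)d_{m+}^2$. Drawing a common assignment probability acts on the second and produces $\sigma^2h_{m+}^2$.

Condition (2) also admits designs outside (L1) and (L2). For example, if $v$ stays away from zero and $\lambda^3=o(\nu)$, cluster sizes need not be balanced, and $1-q$ and $\sigma^2$ may both tend to zero.

## 4. The Estimator with Cluster Fixed Effects

Let $\widetilde W_i$ and $\widetilde Y_i$ be deviations from sample cluster means, and let $D=\sum_iR_i\widetilde W_i^2$. The estimator is $\widehat\tau^{\rm fixed}=D^{-1}\sum_iR_i\widetilde W_i\widetilde Y_i$. With $\widehat X_i^{\rm fixed}=\widetilde W_i(\widetilde Y_i-\widehat\tau^{\rm fixed}\widetilde W_i)$, its variance estimators are

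$$
\widetilde V^{\rm robust}=\frac N{D^2}\sum_iR_i\big(\widehat X_i^{\rm fixed}\big)^2,\qquad
\widetilde V^{\rm cluster}=\frac N{D^2}\sum_m\Big(\sum_{i\in m}R_i\widehat X_i^{\rm fixed}\Big)^2 .
$$

Define $e_i(w)=y_i(w)-\alpha_m-\tau_mw$ and, for $r=1,2$,

$$
\beta_r=E[A^r(1-A)^r],\qquad \Delta_r=\frac1n\sum_mn_m^r(\tau_m-\tau)^2 .
$$

AAIW's variance expressions can then be written as

$$
\begin{aligned}
g&=\frac1n\sum_i\Big(E[A(1-A)^2]\,e_i(1)^2+E[A^2(1-A)]\,e_i(0)^2\Big),\\
f^{\rm robust}&=g+(\beta_1-3\beta_2)\Delta_1,\\
f^{\rm cluster}&=g-\frac{p\beta_2}n\sum_i\big(e_i(1)-e_i(0)\big)^2+\big(\beta_1-(5+p)\beta_2\big)\Delta_1+p\beta_2\Delta_2,\\
f&=f^{\rm cluster}-q\beta_1^2(p\Delta_2-2\Delta_1).
\end{aligned}
$$

Their assumptions are (F0) together with either (F1) or (F2).

**(F0)** $Mq\to\infty$, $Mq/(pn/M)\to0$, $\max_mn_m/\min_mn_m$ is bounded, and the support of $A$ stays away from zero and one.

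**(F1)** $\liminf\Delta_1>0$ and $\liminf\max\{\operatorname{var}(A(1-A)),\,1-q\}>0$.

**(F2)** $\tau_m=\tau$ for all $m$, and $\liminf n^{-1}\sum_iE\big[(e_i(1)/A+e_i(0)/(1-A))^2\big]>0$.

*Under these assumptions, with $\tilde v=f/\beta_1^2$,*

$$
\sqrt N(\widehat\tau^{\rm fixed}-\tau)/\tilde v^{1/2}\stackrel d\longrightarrow N(0,1),\tag{8}
$$

$$
\widetilde V^{\rm robust}=f^{\rm robust}/\beta_1^2+o_p(1),\qquad
\widetilde V^{\rm cluster}=f^{\rm cluster}/\beta_1^2+o_p(\tilde v).\tag{9}
$$

The proof explains the rate condition in (F0). Estimating the cluster means contributes an error of bounded expectation per sampled cluster, or $O_p(Mq)$ in total. The condition says exactly that $Mq=o(\sqrt\nu)$. The variance of what remains differs from $f$ only by a term that is $o(f)$, so the higher-order calculations that produce that term are not needed for (8) or (9).

## 5. Conclusion

Up to negligible errors, both estimators are sample averages of bounded scores. Their variances are determined by the second moments of the scores and by their conditional means given the assignment probability. Section A.1 holds for any bounded score, so it can be reused for other estimators in this design. AAIW also propose two new variance estimators, whose formal analysis they leave open. Those are not studied here.

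---

# Appendix

The letters $c$ and $C$ denote positive constants that do not depend on $k$ and may change between uses. Inequalities are meant for large $k$. Let $\epsilon=\sqrt{\lambda/\nu}$.

The only limit theorem imported, apart from Slutsky's lemma, is Lyapunov's (Billingsley, 1995, Theorem 27.3, with $\delta=2$). Suppose that for each $k$ the variables $Z_m$ are independent with mean zero and $s^2=\sum_mE[Z_m^2]>0$. If $\sum_mE[Z_m^4]=o(s^4)$, then $\sum_mZ_m/s\stackrel d\to N(0,1)$.

## A.1. Sums of bounded scores

A *score* is a family $X_i=x_i(W_i,A_m)$, where the functions $x_i$ are nonrandom and bounded uniformly in $k$ and $i$. Its cluster totals $T_m=\sum_{i\in m}R_iX_i$ are independent and satisfy $|T_m|\le CN_m$.

**A count.** Fix $r\in\{2,4\}$. The variable $N_m^r$ counts the ordered $r$-tuples of sampled units in cluster $m$. For $1\le j\le r$, at most $Cn_m^j$ tuples have exactly $j$ distinct entries, and each is sampled with probability $qp^j$. Since $q(pn_m)^j\le pqn_m\lambda^{r-1}$,

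$$
\sum_mE[T_m^r]\le C\sum_mE[N_m^r]\le C\nu\lambda^{r-1}.\tag{A.1}
$$

Taking $r=2$ and applying Chebyshev's inequality gives

$$
\frac1\nu\sum_iR_iX_i=\frac1n\sum_iE[X_i]+O_p(\epsilon).\tag{A.2}
$$

In particular, $N/\nu=1+O_p(\epsilon)$.

**The variance.** Let $\xi_i=E[X_i\mid A_m]$. Distinct units of one cluster have $E[R_iR_j]=p^2q$ and, by conditional independence, $E[X_iX_j]=E[\xi_i\xi_j]$. Also, $E[T_m]=pqE[\xi_{m+}]$. Hence

$$
v^{\rm cluster}(X):=\frac1\nu\sum_mE[T_m^2]
=\frac1n\sum_iE\big[X_i^2-p\xi_i^2\big]+\frac pn\sum_mE[\xi_{m+}^2],\tag{A.3}
$$

$$
v(X):=\frac1\nu\sum_m\operatorname{var}(T_m)
=v^{\rm cluster}(X)-\frac{pq}n\sum_m\big(E[\xi_{m+}]\big)^2.\tag{A.4}
$$

By (A.1), $v(X)\le v^{\rm cluster}(X)\le C\lambda$.

**Limits.** Suppose that $\sum_iE[X_i]=0$, that $v(X)>0$, and that

$$
\sum_mE[T_m^4]=o\big(\nu^2v(X)^2\big).\tag{A.5}
$$

Then

$$
\frac{\sum_mT_m}{\sqrt{\nu\, v(X)}}\stackrel d\longrightarrow N(0,1),\qquad
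\frac1\nu\sum_mT_m^2=v^{\rm cluster}(X)+o_p(v(X)).\tag{A.6}
$$

The first statement is Lyapunov's theorem, because $E[(T_m-E[T_m])^4]\le16E[T_m^4]$. The second is Chebyshev's inequality, because $\operatorname{var}(T_m^2)\le E[T_m^4]$. By (A.1), condition (A.5) holds whenever $\lambda^3/(\nu\, v(X)^2)\to0$.

## A.2. Least squares

### A.2.1. Large $k$ distribution

Let $X_i$ be the score (7). Then $\xi_i=d_i+h_i(A_m-\mu)$, so

$$
E[\xi_i^2]=d_i^2+\sigma^2h_i^2,\qquad E[\xi_{m+}^2]=d_{m+}^2+\sigma^2h_{m+}^2,\qquad E[\xi_{m+}]=d_{m+}.
$$

The middle expression in (7) gives $n^{-1}\sum_iE[X_i^2]=v^{\rm robust}$. Thus (A.3) and (A.4) read $v^{\rm cluster}(X)=v^{\rm cluster}$ and $v(X)=v$. Since $\sum_iE[X_i]=\sum_id_i=0$, condition (2) yields (A.6).

Condition (2) says that $\epsilon\lambda/v\to0$. Because $v\le C\lambda$, it also gives $\epsilon\to0$. Write $\widehat\tau-\tau=\overline U^{(1)}-\overline U^{(0)}$, where

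$$
\overline U^{(1)}=\frac{\nu^{-1}\sum_iR_iW_iU_i}{\nu^{-1}\sum_iR_iW_i},\qquad
\overline U^{(0)}=\frac{\nu^{-1}\sum_iR_i(1-W_i)U_i}{\nu^{-1}\sum_iR_i(1-W_i)}.
$$

By (A.2) and $\sum_iu_i(w)=0$, both numerators are $O_p(\epsilon)$, and the denominators are $\mu+O_p(\epsilon)$ and $1-\mu+O_p(\epsilon)$. Replacing the denominators by $\mu$ and $1-\mu$ gives

$$
\widehat\tau-\tau=\frac1\nu\sum_mT_m+O_p(\epsilon^2).
$$

Since $\epsilon^2\sqrt{\nu/v}=(\epsilon\cdot\epsilon\lambda/v)^{1/2}\to0$ and $N/\nu\stackrel p\to1$, statement (3) follows from (A.6). $\square$

### A.2.2. Verification of the condition

The last expression in (7) gives $E[X_i^2]=d_i^2+\mu(1-\mu)h_i^2$. Substituting in (1) and using $p\le1$,

$$
v\ \ge\ \frac{\mu(1-\mu)-\sigma^2}{n}\sum_ih_i^2
+\frac{p\min_mn_m}n\sum_m\frac{(1-q)d_{m+}^2+\sigma^2h_{m+}^2}{n_m},
$$

and both terms are nonnegative.

Under (L1), $p\min_mn_m\ge c\lambda$. Hence $v\ge c\lambda$ and $\nu\ge cMq\lambda$, so $\lambda^3/(\nu v^2)\le C/(Mq)\to0$.

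Under (L2), the pairs $(R_i,W_i)$ are independent across units. Neither their distribution nor $v$ depends on the partition, so each unit may be taken as a cluster. Then $\lambda\le2$, $v\ge c$ and $\nu=np\to\infty$, which gives (2). $\square$

### A.2.3. The variance estimators

Section A.2.1 shows that $\overline W-\mu$, $\overline U^{(0)}$ and $\overline U^{(1)}$ are $O_p(\epsilon)$. Since $\widehat U_i=U_i-\overline U^{(W_i)}$ and the $U_i$ are bounded, $\max_{i,j}|\widehat X_i\widehat X_j-X_iX_j|=O_p(\epsilon)$.

The robust estimator sums $N$ such products, and the cluster estimator sums $\sum_mN_m^2=O_p(\nu\lambda)$ of them. Applying (A.2) to the score $X_i^2$, and then (A.6), gives

$$
\begin{aligned}
\frac N\nu\widehat V^{\rm robust}&=\frac1\nu\sum_iR_iX_i^2+O_p(\epsilon)=v^{\rm robust}+O_p(\epsilon),\\
\frac N\nu\widehat V^{\rm cluster}&=\frac1\nu\sum_mT_m^2+O_p(\epsilon\lambda)=v^{\rm cluster}+o_p(v)+O_p(\epsilon\lambda).
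\end{aligned}
$$

Both right-hand sides are $O_p(\lambda)$, so removing the factor $N/\nu$ costs another $O_p(\epsilon\lambda)$. Because $\epsilon\le\epsilon\lambda=o(v)$, this proves (5) and (6). $\square$

## A.3. Fixed effects

Under (F0), $pn/M\to\infty$ and $p\min_mn_m\ge c\lambda$. It follows that

$$
\epsilon^2\le C/(Mq)\to0,\qquad \nu\to\infty,\qquad Mq=o(\sqrt\nu),\qquad \beta_1\ge c .
$$

Define the centered treatment, the centered outcome, and the score by

$$
\omega_i=W_i-A_m,\qquad \zeta_i=e_i(W_i)+(\tau_m-\tau)\omega_i,\qquad X_i=\omega_i\zeta_i .
$$

I use repeatedly that $e_i(0)$ and $e_i(1)$ each sum to zero in every cluster.

### A.3.1. The score

Let $a_m=A_m(1-A_m)$, and note that $d_i=e_i(1)-e_i(0)+\tau_m-\tau$. Averaging over the two values of $W_i$ gives

$$
\xi_i=a_md_i,\qquad \xi_{m+}=a_mn_m(\tau_m-\tau).
$$

In particular, $\sum_iE[X_i]=0$.

Next, expand $X_i^2=(\omega_ie_i(W_i)+(\tau_m-\tau)\omega_i^2)^2$. The expected cross terms sum to zero in each cluster, and $E[\omega_i^4\mid A_m]=a_m-3a_m^2$. Hence $n^{-1}\sum_iE[X_i^2]=f^{\rm robust}$. Since $n^{-1}\sum_id_i^2=n^{-1}\sum_i(e_i(1)-e_i(0))^2+\Delta_1$, identities (A.3) and (A.4) become

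$$
\begin{aligned}
v^{\rm cluster}(X)&=f^{\rm robust}-\frac{p\beta_2}n\sum_id_i^2+p\beta_2\Delta_2=f^{\rm cluster}+2\beta_2\Delta_1,\\
v(X)&=v^{\rm cluster}(X)-pq\beta_1^2\Delta_2=f+2(\beta_2-q\beta_1^2)\Delta_1 .
\end{aligned}\tag{A.7}
$$

The same identities, with $p\le1$, give

$$
v(X)\ge\frac1n\sum_iE[\operatorname{var}(X_i\mid A_m)]+p(\beta_2-q\beta_1^2)\Delta_2 .
$$

Under (F1), $\beta_2-q\beta_1^2=\operatorname{var}(a_m)+(1-q)\beta_1^2\ge c$ and $p\Delta_2\ge(p\min_mn_m)\Delta_1\ge c\lambda$. So $v(X)\ge c\lambda$. This implies $v^{\rm cluster}(X)\le Cv(X)$ and, because $\lambda\to\infty$ and $\Delta_1$ is bounded, $\Delta_1=o(v(X))$. It also implies (A.5), because $\lambda^3/(\nu\, v(X)^2)\le C\epsilon^2$.

Under (F2), $\Delta_1=0$ and $v^{\rm cluster}(X)=v(X)$. Here

$$
\operatorname{var}(X_i\mid A_m)=a_m^3\left(\frac{e_i(1)}{A_m}+\frac{e_i(0)}{1-A_m}\right)^2,
$$

so $v(X)\ge c$. Since $\xi_{m+}=0$, we have $T_m=Q_m\sum_{i\in m}(S_iX_i-p\xi_i)$. Given $A_m$, these summands are independent and centered, with second and fourth moments at most $Cp$. Therefore $E[T_m^4]\le Cq(pn_m+p^2n_m^2)$. The sum over clusters is at most $C\nu\lambda=o(\nu^2)$, which is (A.5).

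In both cases, (A.7) shows that $v(X)/f\to1$, $c\le f\le C\lambda$, and $f^{\rm cluster}=v^{\rm cluster}(X)+o(f)=O(f)$. Thus (A.6) gives

$$
\frac{\sum_mT_m}{\sqrt{\nu f}}\stackrel d\longrightarrow N(0,1),\qquad
\frac1\nu\sum_mT_m^2=f^{\rm cluster}+o_p(f).\tag{A.8}
$$

### A.3.2. Large $k$ distribution

Let $\overline\omega_m$ and $\overline\zeta_m$ be sample cluster means, set to zero if $N_m=0$. I claim that

$$
\Gamma:=\sum_mN_m\big(\overline\omega_m^2+\overline\zeta_m^2\big)=O_p(Mq)=o_p(\sqrt\nu).\tag{A.9}
$$

Let $G_i$ stand for $\omega_i$ or $\zeta_i$. In either case, the conditional means $\gamma_i=E[G_i\mid A_m]$ sum to zero in the cluster. Given $N_m=t\ge1$, every pair of distinct units in the cluster is sampled with the same probability $\pi_t$. Sampling is independent of assignment, so, with sums over the cluster,

$$
E\big[t^2\,\overline G_m^2\mid A_m,N_m=t\big]\le Ct+\pi_t\sum_{i\ne j}\gamma_i\gamma_j=Ct-\pi_t\sum_i\gamma_i^2\le Ct .
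$$

Hence $E[N_m\overline G_m^2]\le C\Pr(N_m\ge1)\le Cq$, and Markov's inequality proves (A.9).

Within a cluster, $\omega_i$ differs from $W_i$ by a constant, and $\zeta_i$ differs from $Y_i-\tau W_i$ by a constant. For sampled units, then, $\widetilde W_i=\omega_i-\overline\omega_m$ and $\widetilde Y_i-\tau\widetilde W_i=\zeta_i-\overline\zeta_m$. Write $\eta=\widehat\tau^{\rm fixed}-\tau$. By (A.2) and (A.9),

$$
\begin{aligned}
D&=\sum_iR_i\omega_i^2-\sum_mN_m\overline\omega_m^2=\nu\big(\beta_1+o_p(1)\big),\\
D\eta&=\sum_m\big(T_m-N_m\overline\omega_m\overline\zeta_m\big)=\sum_mT_m+o_p(\sqrt\nu).
\end{aligned}
$$

Together with (A.8), $f\ge c$ and $N/\nu\stackrel p\to1$, this proves (8). $\square$

### A.3.3. The variance estimators

The last display gives $\eta=O_p(\sqrt{f/\nu})=o_p(1)$ and $N\nu/D^2=\beta_1^{-2}+o_p(1)$. For sampled units,

$$
\widehat X_i^{\rm fixed}-X_i=-\overline\omega_m\zeta_i-\widetilde W_i\overline\zeta_m-\eta\widetilde W_i^2.\tag{A.10}
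$$

Both limits follow from (A.10) and the Euclidean inequality $\big|\|x\|^2-\|z\|^2\big|\le\|x-z\|(2\|z\|+\|x-z\|)$.

For the robust estimator, squaring (A.10) and summing gives

$$
\sum_iR_i\big(\widehat X_i^{\rm fixed}-X_i\big)^2\le C(\Gamma+N\eta^2)=o_p(\nu).
$$

By (A.2), $\nu^{-1}\sum_iR_iX_i^2=f^{\rm robust}+o_p(1)$, where $f^{\rm robust}$ is bounded. The same therefore holds with $\widehat X_i^{\rm fixed}$ in place of $X_i$.

For the cluster estimator, let $\widehat T_m=\sum_{i\in m}R_i\widehat X_i^{\rm fixed}$. Summing (A.10) over the sampled units of a cluster removes the middle term, so $|\widehat T_m-T_m|\le N_m|\overline\omega_m\overline\zeta_m|+|\eta|N_m$. By (A.9) and (A.1),

$$
\|\widehat T-T\|\le\Gamma+|\eta|\Big(\sum_mN_m^2\Big)^{1/2}=o_p(\sqrt\nu)+O_p(\sqrt{f\lambda})=o_p(\sqrt{\nu f}).
$$

By (A.8), $\|T\|=O_p(\sqrt{\nu f})$, and so $\nu^{-1}\sum_m\widehat T_m^2=f^{\rm cluster}+o_p(f)$.

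Multiplying the two limits by $N\nu/D^2$ proves (9). $\square$
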